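\documentclass{amsart}
\usepackage{amssymb}

\def\sph{\mathbb{S}^{d-1}}
\def\R{\mathbb{R}}
\def\lb{\langle}
\def\rb{\rangle}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\vi{\varphi}
\def\ve{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Isotropic orthonormal wavelets do not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polynomial frames that characterize function spaces on the sphere consist of zonal functions, and they are redundant. We show that this redundancy cannot be removed. For $d\ge3$, the space $L^2(\sph)$ has no orthonormal basis of zonal functions and no biorthogonal pair of concentric zonal Riesz bases. Nothing is assumed about the poles, profiles, smoothness or localization of the functions. We also prove that every zonal Parseval frame contains positive cubature formulae of all degrees, find the sharp bound for the norm of a band-limited element, and construct zonal Parseval frames whose norms tend to $1$. In $\R^d$, $d\ge2$, the answer has two sides: orthonormal bases of radial functions exist, but none of them contains a wavelet.
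\end{abstract}
\maketitle

\section{Introduction and summary of main results}

\subsection{Notations and basic facts.}
Let $d\ge3$, let $\sigma$ be the rotation invariant probability measure on $\sph$, and let $L^2=L^2(\sph,\sigma)$. We write $\cH_k$ for the spherical harmonics of degree $k$, $d_k=\dim\cH_k$, and $\Pi_n=\bigoplus_{k\le n}\cH_k$. The orthogonal projection $Y_k$ onto $\cH_k$ has a real kernel $P_k(x\cdot y)$ with $P_k(1)=d_k$ (see [SW, Ch.~IV]). The closed rotation invariant subspaces of $L^2$ are the spaces $E_S=\bigoplus_{k\in S}\cH_k$, $S\subset\mathbb{Z}_+$.

The homogeneous polynomials of degree $n$, restricted to $\sph$, form the space
$$\cP_n=\cH_n\oplus\cH_{n-2}\oplus\cdots,\qquad K_n:=\dim\cP_n=\binom{n+d-1}{d-1}.$$
Its reproducing kernel is $R_n(x\cdot y)$, where $R_n=P_n+P_{n-2}+\cdots$ and $R_n(1)=K_n$. Objects with a negative index are zero. Thus $\Pi_n=\cP_n\oplus\cP_{n-1}$ and $d_n=K_n-K_{n-2}$.

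A function $\vi\in L^2$ is \emph{zonal with pole} $x$ if $\vi(y)$ depends only on $x\cdot y$. Equivalently, $\vi(y)=\sum_k\overline{a(k)}P_k(x\cdot y)$. We call the sequence $a$ the \emph{profile} of $\vi$. It satisfies
\begin{equation}\label{1-1}
\lb f,\vi\rb=a(k)f(x)\quad(f\in\cH_k),\qquad \|Y_k\vi\|^2=d_k|a(k)|^2 .
\end{equation}

A countable family $\{\vi_i\}_{i\in I}$ in a Hilbert space $E$ is a \emph{Parseval frame} if its analysis operator $Tf=(\lb f,\vi_i\rb)_i$ is an isometry of $E$ into $\ell^2(I)$. Then $\vi_i=T^*e_i$, where $e_i$ are the coordinate vectors. The \emph{excess} of the frame is the codimension of $TE$, which equals $\sum_i(1-\|\vi_i\|^2)$ (see [BCHL]). Orthonormal bases are exactly the Parseval frames of excess zero.

\subsection{Zonal frames on $\sph$.}
Zonal functions are the usual building blocks of wavelet analysis on the sphere, since their coefficients are values of spherical convolutions and favor no direction (see [FGS]). Mhaskar, Narcowich, Prestin and Ward [MNPW] obtained zonal polynomial frames from positive cubature formulae. Dai [D] and Narcowich, Petrushev and Ward [NPW] constructed localized Parseval frames of the form
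\begin{equation}\label{1-2}
\psi_{j,k}(y)=\sqrt{\lambda_{j,k}}\,G_j(y\cdot x_{j,k}),
\end{equation}
where $x_{j,k}$ and $\lambda_{j,k}$ are the nodes and weights of a cubature formula. It is proved in [D] that their coefficients characterize $L^p$, $H^p$ and Besov spaces, just as orthonormal wavelet coefficients do on $\R^d$.

The systems \eqref{1-2} are not bases. It is natural to ask whether a better choice of poles and profiles, possibly a different profile for each element, gives an orthonormal basis. In dimension one there is no obstruction. Each real trigonometric monomial is zonal on the circle, and Meyer's wavelet on the line is symmetric about a point.

The closest earlier results known to us concern a single reproducing kernel. The space $\cP_n$ has an orthogonal basis of kernels $R_n(x_i\cdot y)$ exactly when there is a tight spherical $(2n+1)$-design. By Bannai and Damerell [BD], this forces $n\le5$ when $d\ge3$. The Euclidean counterpart is that a ball has no orthogonal basis of exponentials ([F], [IKP]). These theorems do not apply when profiles vary and frequency bands overlap, as they do for Meyer's wavelets. (The radial wavelets of [RR] span only the radial functions about a fixed center, which is a different problem.) We answer the question in full generality, on $\sph$ and on $\R^d$.

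\subsection{Summary of main results}
In the first four theorems, $d\ge3$.

\begin{thm}
Let $E$ be an infinite-dimensional closed rotation invariant subspace of $L^2(\sph)$. Every Parseval frame of $E$ consisting of zonal functions has infinite excess. In particular, $L^2(\sph)$ has no orthonormal basis of zonal functions.
\end{thm}

Thus it does not help to treat finitely many degrees separately. The assumption $\dim E=\infty$ is needed, since the six axes of the icosahedron give a zonal orthonormal basis of $\cP_2$ on $\mathbb{S}^2$.

On the line, a standard way to gain symmetry is to replace orthogonality by biorthogonality. This fails too.

\begin{thm}
There is no Riesz basis $\{\vi_i\}$ of $L^2(\sph)$, with dual basis $\{\psi_i\}$, such that for each $i$ the functions $\vi_i$ and $\psi_i$ are zonal with a common pole.
\end{thm}

The next theorem shows that the use of positive cubature in \eqref{1-2} is forced. It also measures how far a band-limited element must stay from having norm $1$.

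\begin{thm}
Let $\{\vi_i\}$ be a Parseval frame of $L^2(\sph)$ consisting of zonal functions, with poles $x_i$ and profiles $a_i$.

{\rm(i)} For every $n\ge0$ and $F\in\Pi_{2n+1}$,
$$\int_{\sph}F\,d\sigma=\sum_i|a_i(n)|^2\,\frac{F(x_i)+F(-x_i)}2 .$$

{\rm(ii)} Let $0\le m<N$ with $N-m$ even. If $\vi_i\in\Pi_{N+1}\ominus\Pi_{m+1}$, then
\begin{equation}\label{1-3}
\|\vi_i\|^2\le 1-\frac{K_m}{K_N}.
\end{equation}
For all such $m$ and $N$, equality occurs in some zonal Parseval frame.
\end{thm}

When the frequency bands may be arbitrarily wide, Theorem 1.1 cannot be improved to a uniform gap in the norms.

\begin{thm}
For every $\ve>0$ there is a Parseval frame $\{\vi_i\}_{i=1}^\infty$ of $L^2(\sph)$ consisting of zonal polynomials, such that $\|\vi_i\|^2\ge1-\ve$ for all $i$ and $\|\vi_i\|\to1$.
\end{thm}

We now turn to $\R^d$. Put $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. We call a function \emph{radial} if it depends only on the distance to some point, its center.

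\begin{thm}
Let $d\ge2$ and let $\{\vi_i\}$ be a Parseval frame of $L^2(\R^d)$ consisting of radial functions. Then, for every $i$, the function
\begin{equation}\label{1-4}
r\longmapsto r^{-d}\Bigl(1-\int_{|\xi|>r}|\widehat{\vi_i}(\xi)|^2\,d\xi\Bigr)
\end{equation}
is nonincreasing on $(0,\infty)$. Consequently, no element $\vi$ of an orthonormal basis of radial functions satisfies the admissibility condition
\begin{equation}\label{1-5}
\int_{\R^d}|\widehat\vi(\xi)|^2\,|\xi|^{-d}\,d\xi<\infty,
\end{equation}
and no element is integrable with integral zero.
\end{thm}

The generators of any orthonormal basis $\{2^{jd/2}\psi^l(2^jx-k)\}$ satisfy \eqref{1-5}, because $\sum_{l,j}|\widehat{\psi^l}(2^j\xi)|^2=1$ a.e.\ [FGWW]. Hence, for $d\ge2$, they cannot all be radial. In contrast with the sphere, the wavelet condition cannot be dropped here.

\begin{thm}
For every $d\ge1$, the space $L^2(\R^d)$ has an orthonormal basis of real band-limited radial functions.
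\end{thm}

The negative results come from one observation. The frame identity on $\cH_n\times\cH_k$ involves only products $f\bar g$, and these products span a large space. As a result, the coefficients of degree $n$ alone embed all of $\cP_n$ isometrically into $\ell^2(I)$, orthogonally to all higher degrees. An orthonormal basis has no room for this embedding. In $\R^d$ room can be found at frequencies tending to zero, and this gives Theorem 1.6. Working in the coefficient space is the familiar viewpoint of Naimark dilations (see [HL]).

Section 2 contains three lemmas. Theorems 1.1--1.3 are proved in Section 3, and Theorems 1.4, 1.5 and 1.6 in Sections 4, 5 and 6. Our results do not exclude zonal Riesz bases whose duals are not zonal, and they do not determine the least size of the cubature formulae in Theorem 1.3.

\section{Three lemmas}

Let $\cH_n\cH_k$ denote the linear span of the products $fg$ with $f\in\cH_n$, $g\in\cH_k$. The first lemma fails on the circle, where only the two extreme degrees occur.

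\begin{lem}
For $0\le n\le k$,
$$\cH_n\cH_k=\cH_{k-n}\oplus\cH_{k-n+2}\oplus\cdots\oplus\cH_{k+n}.$$
In particular, this space contains $fg$ for all $f\in\cP_n$, $g\in\cH_k$. It equals $\cP_{n+k}$ if $k=n$ or $k=n+1$.
\end{lem}

\begin{proof}
If $f\in\cP_n$ and $g\in\cH_k$, then $fg$ belongs to $\cP_{n+k}$ and is orthogonal to all polynomials of degree less than $k-n$. So $fg$ lies in the right-hand side.

Conversely, $\cH_n\cH_k$ is rotation invariant, and hence is a sum of some of the spaces $\cH_m$. It contains $P_n(x\cdot y)P_k(x\cdot y)$ for fixed $x$. The $P_m$ are positive multiples of the ultraspherical polynomials of index $(d-2)/2>0$. For positive index, Dougall's linearization formula [AAR, \S6.8] gives $P_nP_k=\sum_{j=0}^nc_jP_{k-n+2j}$ with every $c_j>0$. So all the listed degrees occur.
\end{proof}

Given poles $x_i$, profiles $a_i$ and a continuous function $h$, we write $a(n)h$ for the sequence $(a_i(n)h(x_i))_{i\in I}$. By \eqref{1-1}, the analysis operator acts on $\cH_n$ by $Tf=a(n)f$.

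\begin{lem}
Let $\{\vi_i\}$ and $\{\psi_i\}$ be families of zonal functions in $E_S$, with common poles $x_i$ and profiles $a_i$ and $b_i$. Suppose that their analysis operators $T$, $T'$ are bounded and that $\lb Tf,T'g\rb=\lb f,g\rb$ on $E_S$. Then, for $n,k\in S$:

{\rm(i)} $\lb a(n)f,b(n)g\rb=\lb f,g\rb$ for all $f,g\in\cP_n$;

{\rm(ii)} $a(n)\cP_n\perp b(k)\cH_k$ if $k>n$;

{\rm(iii)} $a(n)\cP_n\perp b(k)\cP_k$ if $|k-n|=1$.

\noindent The same holds with $a$ and $b$ interchanged.
\end{lem}

\begin{proof}
Summing $\|Tf\|^2$ over an orthonormal basis of $\cH_n$ gives $d_n\sum_i|a_i(n)|^2<\infty$, and the same applies to $b$. The hypothesis says that
$$\sum_ia_i(n)\overline{b_i(k)}F(x_i)=\delta_{nk}\int_{\sph}F\,d\sigma$$
for $F=f\bar g$ with $f\in\cH_n$, $g\in\cH_k$. By linearity, this holds for all $F\in\cH_n\cH_k$. Each assertion now follows from Lemma 2.1.
\end{proof}

The last lemma is a standard consequence of Gauss--Lobatto quadrature.

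\begin{lem}
For $N\ge0$ and $x_0\in\sph$, there is a finitely supported positive measure $\nu$ on $\sph$ such that $\nu(\{x_0\})=1/K_N$ and $\int F\,d\nu=\int F\,d\sigma$ for all $F\in\cP_{2N}$.
\end{lem}

\begin{proof}
Let $w$ be the distribution of $t=x_0\cdot y$ under $\sigma$. The Gauss--Lobatto rule for $w$ with $N+2$ nodes has positive weights and degree $2N+1$. Its nodes are $\pm1$ and the zeros of the orthogonal polynomial of degree $N$ for $(1-t^2)\,dw$. That polynomial is $R_N$. Indeed, $\int R_N(t)\,t^j(1-t^2)\,dw=0$ for $j<N$, by parity if $N-j$ is odd and by the reproducing property if $N-j$ is even.

Distribute the weight of each interior node over the corresponding parallel, using a positive cubature formula of degree $2N$ on $\mathbb{S}^{d-2}$. Put both endpoint weights at $x_0$. Since functions in $\cP_{2N}$ are even, the resulting measure $\nu$ is exact on $\cP_{2N}$. Taking $F(y)=R_N(x_0\cdot y)^2$ gives $K_N=\nu(\{x_0\})K_N^2$.
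\end{proof}

\section{Proofs of Theorems 1.1, 1.2 and 1.3}

For a zonal Parseval frame $\{\vi_i\}$ of $E_S$, set
$$y_i(n)=1-\sum_{k>n}\|Y_k\vi_i\|^2 .$$
These numbers lie in $[0,1]$ and are nondecreasing in $n$.

\begin{lem}
For all $i$ and all $n\ge0$,
\begin{equation}\label{3-1}
K_n|a_i(n)|^2+K_{n-1}|a_i(n-1)|^2\le y_i(n).
\end{equation}
For $n\ge3$,
\begin{equation}\label{3-2}
\frac{y_i(n)}{K_{n-1}}\le\frac{y_i(n-2)}{K_{n-3}} .
\end{equation}
\end{lem}

\begin{proof}
Note that $a_i(k)=0$ for $k\notin S$. By Lemma 2.2 with $b=a$, the subspaces
$$a(n)\cP_n,\qquad a(n-1)\cP_{n-1},\qquad a(k)\cH_k\quad(k>n)$$
of $\ell^2(I)$ are mutually orthogonal. Each is either zero or an isometric image of the corresponding polynomial space. So the squared norms of the projections of $e_i$ onto them are $K_n|a_i(n)|^2$, $K_{n-1}|a_i(n-1)|^2$ and $d_k|a_i(k)|^2$. These sum to at most $1$, which is \eqref{3-1}.

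The ratio $d_n/K_n=1-\frac{n(n-1)}{(n+d-1)(n+d-2)}$ is nonincreasing in $n$. Hence \eqref{3-1} gives
$$y_i(n)-y_i(n-2)=d_n|a_i(n)|^2+d_{n-1}|a_i(n-1)|^2\le\frac{d_{n-1}}{K_{n-1}}\,y_i(n).$$
Since $K_{n-1}-d_{n-1}=K_{n-3}$, this is \eqref{3-2}.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Here $E=E_S$ with $S$ infinite. Iterating \eqref{3-2} gives $y_i(n)/K_{n-1}\le y_i(2)$ for all $n\ge1$. So by \eqref{3-1},
$$|a_i(n)|^2\le\min\{y_i(2),\,1/K_n\},\qquad n\ge1 .$$
Suppose that the excess is finite. Then
$$\sum_iy_i(2)=\sum_i(1-\|\vi_i\|^2)+\dim(E\cap\Pi_2)<\infty .$$
By dominated convergence, $\sum_i|a_i(n)|^2\to0$ as $n\to\infty$. But for every $n\in S$, Parseval's identity gives $\sum_i\|Y_n\vi_i\|^2=d_n$, that is, $\sum_i|a_i(n)|^2=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Suppose that such a pair exists, with profiles $a_i$, $b_i$. The analysis operators $T$, $T'$ are isomorphisms of $L^2$ onto $\ell^2(I)$, and Lemma 2.2 applies with $S=\mathbb{Z}_+$. Fix $n$ and define $A,B:\Pi_n\to\ell^2(I)$ by
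$$A(h+h')=a(n)h+a(n-1)h',\qquad B(h+h')=b(n)h+b(n-1)h',$$
where $h\in\cP_n$ and $h'\in\cP_{n-1}$. Parts (i) and (iii) of the lemma show that $B^*A$ is the identity on $\Pi_n$. By part (ii), $A\Pi_n$ lies in the orthogonal complement of $T'(\Pi_n^\perp)$, which is $T\Pi_n$. Comparing dimensions, $A\Pi_n=T\Pi_n$. Likewise $B\Pi_n=T'\Pi_n$.

It follows that $AB^*$ and $T(Y_0+\dots+Y_n)(T')^*$ are both idempotents with range $T\Pi_n$ and kernel $(T'\Pi_n)^\perp$. So they are equal. Fix $i$ and put $c_k=a_i(k)\overline{b_i(k)}$. Comparing the $i$-th diagonal entries gives
$$K_nc_n+K_{n-1}c_{n-1}=\sum_{k=0}^nd_kc_k,\qquad n\ge0 .$$
Subtracting the identity for $n-1$ from that for $n$, we get $K_{n-2}(c_n-c_{n-2})=0$. Thus $c_n=c_{n-2}$ for $n\ge2$. The series $\sum_kd_kc_k=\lb\psi_i,\vi_i\rb$ converges, so all $c_k$ vanish. This contradicts $\lb\psi_i,\vi_i\rb=1$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
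Part (i) is trivial for odd $F$. For $F\in\cP_{2n}$ it follows from Lemma 2.1 and Lemma 2.2(i).

In part (ii) we have $y_i(N+1)=1$ and $y_i(m+1)=1-\|\vi_i\|^2$. So \eqref{3-2} gives $1/K_N\le(1-\|\vi_i\|^2)/K_m$, which is \eqref{1-3}.

To attain equality, take $\nu$ from Lemma 2.3. The functions
$$\sqrt{\nu(\{x\})}\,(R_N-R_m)(x\cdot y),\qquad x\in\operatorname{supp}\nu,$$
form a Parseval frame of $\cP_N\ominus\cP_m\subset\Pi_{N+1}\ominus\Pi_{m+1}$. The one with pole $x_0$ has squared norm $(K_N-K_m)/K_N$. In the same way, each remaining $\cH_k=\cP_k\ominus\cP_{k-2}$ has a zonal Parseval frame. The union of these frames is the required example.
\end{proof}

\section{Proof of Theorem 1.4}

We treat even and odd functions separately. In this section the integers $k,L,L',m_i,N_i$ all have one fixed parity, and all frame elements are real.

Write $[\vi]$ for the operator $f\mapsto\lb f,\vi\rb\vi$, and $I_L$ for the orthogonal projection onto $\cP_L$. Let $\cK_L$ be the convex cone of finite sums of operators $[\psi]$ with $\psi\in\cP_L$ real and zonal. Let $\cK_L^\circ$ be its interior relative to its real linear span. For $\psi(y)=p(x_0\cdot y)$, put $\psi^x(y)=p(x\cdot y)$. As in the last proof, Lemma 2.3 shows that $Y_k\in\cK_L$ for $k\le L$.

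\begin{lem}
We have $I_L\in\cK_L^\circ$. If $Q\in\cK_L^\circ$ and $L'>L$, then $Q+I_{L'}-I_L\in\cK_{L'}^\circ$.
\end{lem}

\begin{proof}
Let $\ell$ be a linear functional on the span of $\cK_L$ that is nonnegative on $\cK_L$ and vanishes at $I_L$. Then $\ell(Y_k)=0$ for $k\le L$. For zonal $\psi\in\cP_L$, the operator $\int[\psi^x]\,d\sigma(x)$ is a linear combination of these $Y_k$. So the continuous nonnegative function $\ell([\psi^x])$ has integral zero, and $\ell=0$. Thus $\cK_L$ has no supporting hyperplane at $I_L$, which proves the first claim.

For the second, choose $c\in(0,1)$ with $Q-cI_L\in\cK_L$. Then $Q+I_{L'}-I_L\in cI_{L'}+\cK_{L'}\subset\cK_{L'}^\circ$.
\end{proof}

\begin{lem}
Let $Q\in\cK_L^\circ$ and $0<\delta<1$. There are $L'>L$ and zonal $\vi_1,\dots,\vi_p\in\cP_{L'}$ with $\|\vi_i\|^2\ge1-\delta$, such that
$$Q':=Q+I_{L'}-I_L-\sum_{i=1}^p[\vi_i]\in\cK_{L'}^\circ\qquad\text{and}\qquad I_LQ'I_L\le(1-\delta/8)\,Q.$$
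\end{lem}

\begin{proof}
Write $Q=\sum_{i=1}^p[\psi_i]$, where $\psi_i\in\cP_L$ is zonal with pole $x_i$. Since $K_{n+2}/K_n\to1$, we can choose $L<m_1<N_1<\dots<m_p<N_p=:L'$, with $m_1$ as large as we wish, so that
\begin{equation}\label{4-1}
\frac\delta4\le\frac{K_{m_i-L}}{K_{N_i}}\le\frac{K_{m_i}}{K_{N_i}}\le\frac\delta2 .
\end{equation}
Put $q_i(x)=K_{m_i-L}^{-1/2}R_{m_i-L}(x\cdot x_i)$ and
$$\Phi_{i,x}(y)=q_i(x)\,\psi_i^x(y)+(R_{N_i}-R_{m_i})(x\cdot y).$$
As a function of $y$, this is zonal with pole $x$. As functions of $x$, the first term lies in $\cP_{m_i}$ and the second in $\cP_{N_i}\ominus\cP_{m_i}$. Let $\nu_i$ be the measure of Lemma 2.3 for $N_i$ and $x_i$. The mixed terms integrate to zero, so
\begin{equation}\label{4-2}
\int[\Phi_{i,x}]\,d\nu_i(x)=A_i+I_{N_i}-I_{m_i},\qquad A_i:=\int q_i(x)^2[\psi_i^x]\,d\sigma(x).
\end{equation}

We claim that $A_i\to[\psi_i]$ as $m_i\to\infty$. Let $t=x\cdot x_i$. The function $(1-t^2)R_n(t)$ belongs to $\cP_{n+2}$ and vanishes at $x_i$, so it is orthogonal to $R_{n+2}(t)=R_n(t)+P_{n+2}(t)$. Therefore
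$$\int(1-t^2)R_n(t)^2\,d\sigma\le\sqrt{K_nd_{n+2}}=o(K_n).$$
So the probability measures $q_i^2\,d\sigma$ concentrate at $\pm x_i$. Since $[\psi_i^{-x}]=[\psi_i^x]$, the claim follows.

Put $\eta=\delta/2$ and $\vi_i=\sqrt{(1-\eta)/K_{N_i}}\;\Phi_{i,x_i}$. By \eqref{4-1},
$$\|\vi_i\|^2\ge(1-\eta)\Bigl(1-\frac{K_{m_i}}{K_{N_i}}\Bigr)\ge1-\delta,\qquad
I_L[\vi_i]I_L=(1-\eta)\frac{K_{m_i-L}}{K_{N_i}}[\psi_i]\ge\frac\delta8[\psi_i].$$
This gives the bound on $I_LQ'I_L$.

Finally, let $\Gamma$ be the sum of those $Y_k$, $L<k\le L'$, for which $k$ lies in none of the intervals $(m_i,N_i]$. By \eqref{4-2},
\begin{align*}
Q'={}&\Bigl(Q-(1-\eta)\sum_iA_i\Bigr)+\eta(I_{L'}-I_L)\\
&+(1-\eta)\Bigl(\Gamma+\sum_i\int_{x\ne x_i}[\Phi_{i,x}]\,d\nu_i(x)\Bigr).
\end{align*}
The first bracket lies in the span of $\cK_L$ and tends to $\eta Q$. So it belongs to $\cK_L^\circ$ when $m_1$ is large. The first line is then in $\cK_{L'}^\circ$ by Lemma 4.1, and the second line is in $\cK_{L'}$. Hence $Q'\in\cK_{L'}^\circ$.
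\end{proof}

\begin{proof}[Proof of Theorem 1.4]
We may assume $\ve<1$. Start with $L_0\in\{0,1\}$ and $Q_0=I_{L_0}$. Apply Lemma 4.2 repeatedly, with $\delta=\ve/j$ at step $j$. This produces integers $L_j\to\infty$, operators $Q_j\in\cK_{L_j}^\circ$ and finite families $\mathcal F_j$ of zonal polynomials with squared norms at least $1-\ve/j$. They satisfy
$$\sum_{\vi\in\mathcal F_1\cup\dots\cup\mathcal F_j}[\vi]=I_{L_j}-Q_j\le I_{L_j}.$$
For $f\in\cP_{L_s}$ and $j>s$, we have $\lb Q_jf,f\rb\le(1-\frac{\ve}{8j})\lb Q_{j-1}f,f\rb$. Hence $\lb Q_jf,f\rb\to0$. By density, $\bigcup_j\mathcal F_j$ is a Parseval frame for the functions of the given parity. The frames for the two parities together prove the theorem.
\end{proof}

\section{Proof of Theorem 1.5}

Let $B_r\subset\R^d$ be the open ball of radius $r$ about $0$, and $v_r$ its volume. The \emph{spectrum} of a tempered distribution is the support of its Fourier transform. For a bounded set $A$, let $PW(A)$ be the space of $f\in L^2(\R^d)$ with $\widehat f=0$ off $A$, and let $k_A$ be the inverse Fourier transform of the indicator of $A$. We abbreviate $PW_r=PW(B_r)$ and $k_r=k_{B_r}$. Thus $\int k_rg=g(0)$ for $g\in PW_r$, and $k_r(0)=\|k_r\|^2=v_r$.

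Let $x_i$ be the center of $\vi_i$, and write $\widehat{\vi_i}(\xi)=\overline{a_i(|\xi|)}\,e(-x_i\cdot\xi)$. As before, $a(r)h$ is the sequence $(a_i(r)h(x_i))_i$. Let $\mathcal W$ be the $\ell^2$ space on $I$ with weights $(1+|x_i|)^{-d-1}$. The following lemma replaces Lemma 2.2.

\begin{lem}
For each compact interval $J\subset(0,\infty)$ there is $C_J$ such that
\begin{equation}\label{5-1}
\sup_{z\in\R^d}\sum_{|x_i-z|\le1}|a_i(r)|^2\le C_J
\end{equation}
whenever $r\in J$ is a Lebesgue point of all the $a_i$. Hence $r\mapsto a(r)$ is locally essentially bounded with values in $\mathcal W$. Let $\mathcal G$ be its set of Lebesgue points. For $r,s\in\mathcal G$, the measure
$$\mu_{rs}=\sum_ia_i(r)\overline{a_i(s)}\,\delta_{x_i}$$
has no spectrum in $\{|r-s|<|\zeta|<r+s\}$.
\end{lem}

\begin{proof}
A function $G\in C_c^\infty(\R^d\times\R^d)$ is the kernel of a trace class operator. So Parseval's identity gives
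\begin{equation}\label{5-2}
\sum_i\iint G(\xi,\xi')\,a_i(|\xi|)\overline{a_i(|\xi'|)}\,e(x_i\cdot(\xi-\xi'))\,d\xi\,d\xi'=\int G(\xi,\xi)\,d\xi .
\end{equation}
Since $d\ge2$, the map $(\xi,\xi')\mapsto(|\xi|,|\xi'|,\xi-\xi')$ is a submersion from the linearly independent pairs onto
$$\Omega=\{(r,s,\zeta):\ |r-s|<|\zeta|<r+s\}.$$
By a partition of unity, every density in $C_c^\infty(\Omega)$ is the push-forward of a smooth $G$ with compact support in the set of independent pairs. For such $G$, the right side of \eqref{5-2} is zero. Put $\alpha_i(\psi)=\int_0^\infty\psi(r)a_i(r)\,dr$. We obtain
\begin{equation}\label{5-3}
\sum_i\alpha_i(\psi)\overline{\alpha_i(\psi')}H(x_i)=0
\end{equation}
whenever $\psi,\psi',\widehat H$ are test functions and the product of their supports lies in $\Omega$.

Let $r\in J$, let $\ve$ be small, and put $\psi=\ve^{-1}\psi_0((\cdot-r)/\ve)$, where $\psi_0\in C_c^\infty(-1,1)$ is fixed with integral $1$. Put $\nu=\sum_i|\alpha_i(\psi)|^2\delta_{x_i}$. We have $\alpha_i(\psi)=\lb f(\cdot-x_i),\vi_i\rb$, where $\widehat f(\xi)=(dv_1)^{-1}\psi(|\xi|)|\xi|^{1-d}$. Derivatives of $\widehat f$ of order $j$ are $O(\ve^{-1-j})$ and are supported in a shell of volume $O(\ve)$. Hence
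$$\|(1+\ve^2|x|^2)^df\|^2\le C/\ve .$$
Let $P$ be the Fourier projection onto this shell, and let $M$ be multiplication by $(1+\ve^2|x-z|^2)^{-d}$. If $|x_i-z|\le1/\ve$, then $|\alpha_i(\psi)|^2\le C\ve^{-1}\|MP\vi_i\|^2$. Moreover, $\sum_i\|MP\vi_i\|^2$ is the squared Hilbert--Schmidt norm of $MP$, which is $O(\ve^{1-d})$. So every ball of radius $1/\ve$ has $\nu$-measure $O(\ve^{-d})$.

Fix a Schwartz function $\theta$ with $\widehat\theta=1$ on $B_3$, and put $\theta_\ve=\ve^d\theta(\ve\,\cdot)$. The last estimate gives $|\nu*\theta_\ve|\le C$. Fix also a Schwartz function $H\ge0$ with $H\ge1$ on $\overline{B_1}$ and spectrum in $B_{\min J}$. By \eqref{5-3}, $\nu$ has no spectrum in $\{2\ve<|\zeta|<2r-2\ve\}$. Thus $\nu*H=\nu*\theta_\ve*H\le C_J$. Letting $\ve\to0$, Fatou's lemma gives \eqref{5-1}.

If $r\in\mathcal G$, then $\alpha(\psi)\to a(r)$ in $\mathcal W$ as $\ve\to0$. So the last assertion follows from \eqref{5-3}.
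\end{proof}

The set $\mathcal G$ has full measure. For $r,s\in\mathcal G$, let $m_{rs}$ be the part of $\mu_{rs}$ with spectrum in $\{|\zeta|\le|r-s|\}$. It is the convolution of $\mu_{rs}$ with a Schwartz function, and one such function serves for all $r,s$ near a given point. Hence, for such $r,s$, the functions $m_{rs}$ are uniformly bounded, and $m_{rs}(0)$ is a fixed bounded sesquilinear form in $a(r),a(s)\in\mathcal W$. The function $m_{rr}$ is bounded with spectrum in $\{0\}$, so it is a constant $c(r)$.

By Lemma 5.1, $\int H\,d\mu_{rs}=\int Hm_{rs}$ for Schwartz functions $H$ with spectrum in $B_{r+s}$. By \eqref{5-1} and the Plancherel--P\'olya inequality, $h\mapsto a(r)h$ is bounded from any $PW_R$ into $\ell^2(I)$. So by density,
\begin{equation}\label{5-4}
\lb a(r)h,a(s)g\rb=\int h\bar g\,m_{rs},\qquad h\in PW_r,\ g\in PW_s .
\end{equation}
In particular, $\|a(r)h\|^2=c(r)\|h\|^2$ on $PW_r$.

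Suppose that $\widehat f$ is bounded and has compact support not containing $0$. Put $f_s(x)=\int_{|\xi|=s}\widehat f(\xi)e(x\cdot\xi)\,dS(\xi)$. For Schwartz $h$, Fubini's theorem and \eqref{5-1} give
\begin{equation}\label{5-5}
\lb a(r)h,Tf\rb=\int_0^\infty\!\!\int h\overline{f_s}\,d\mu_{rs}\,ds .
\end{equation}
If $h$ has spectrum in $B_r$ and $s>r$, the inner integral vanishes by Lemma 5.1. By density,
\begin{equation}\label{5-6}
a(r)PW_r\perp T(PW_r^\perp).
\end{equation}

On the sphere, the constant corresponding to $c(r)$ was $1$ by a trace computation. Here it has to be estimated.

\begin{lem}
For every $r\in\mathcal G$, we have $c(r)\le1$.
\end{lem}

\begin{proof}
Since $r$ is a Lebesgue point, we can let $t=r+\ve\in\mathcal G$ decrease to $r$ along a sequence on which $a(t)\to a(r)$ in $\mathcal W$. Put $f=k_t-k_r$ and $V=\|f\|^2=v_t-v_r\asymp\ve$. Fix $L>1$. Choose $\chi$ so that $\widehat\chi$ is smooth and radial, with $0\le\widehat\chi\le1$ and
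$$\widehat\chi=1\ \text{ on }B_{r-(L+1)\ve},\qquad \operatorname{supp}\widehat\chi\subset B_{r-\ve},\qquad|\nabla\widehat\chi|\le\frac2{L\ve}.$$
We apply the Cauchy--Schwarz inequality to $Tf$ and
$$D=a(t)(k_t-\chi)-a(r)(k_r-\chi).$$

\emph{The inner product.} Put $G=\int_r^t\overline{f_s}\,m_{ts}\,ds$. This is a bounded continuous function with spectrum in $\{r-\ve\le|\xi|\le t\}$. We first check that $G\in L^2$. Split the shell $B_t\setminus B_r$ into finitely many pieces of diameter less than $r/2$, and split $f=\sum f^j$ and $G=\sum G^j$ accordingly. Let $h$ be a Schwartz function with spectrum within $r/2$ of the $j$-th piece. Then $h\overline{f^j_s}$ has spectrum in $B_r$, so \eqref{5-5} gives
$$\int hG^j=\lb a(t)h,Tf^j\rb=O(\|h\|).$$
The spectrum of $\overline{G^j}$ is within $\ve$ of that piece. It follows that $G^j\in L^2$, and so $G\in PW_t$.

By \eqref{5-5} and density, $\lb a(t)h,Tf\rb=\int hG$ for all $h\in PW_t$. Also $\int\chi G=0$, because the spectra are disjoint. Together with \eqref{5-6}, this gives
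\begin{equation}\label{5-7}
\lb D,Tf\rb=G(0)=\int_r^tm_{ts}(0)\,dv_s=(c(r)+o(1))\,V .
\end{equation}
In the last step we used $a(t)\to a(r)$ and the Lebesgue point property.

\emph{The norm.} Put $\Delta(x)=c(t)+c(r)-2\operatorname{Re}m_{tr}(x)$. Then $c(t)\to c(r)$ and $\Delta(0)\to0$. Since $m_{tr}$ and $m_{rt}=\overline{m_{tr}}$ have spectrum in $\overline{B_\ve}$, multiplication by either one maps $k_r$ into $PW_t$ and $\chi$ into $PW_r$. So \eqref{5-4} yields
\begin{gather*}
\|a(t)k_t-a(r)k_r\|^2=c(t)V+v_r\Delta(0),\\
\lb a(t)k_t-a(r)k_r,\,a(t)\chi-a(r)\chi\rb=\chi(0)\Delta(0),\\
\|a(t)\chi-a(r)\chi\|^2=\int\chi^2\Delta .
\end{gather*}
By Bernstein's inequality, the second derivatives of $\Delta$ are $O(\ve^2)$. The function $\chi^2$ is even, and $\int|x|^2\chi^2=C\|\nabla\widehat\chi\|^2=O(1/(L\ve))$. So Taylor's formula gives $\int\chi^2\Delta=\Delta(0)\|\chi\|^2+O(\ve/L)$. Altogether,
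\begin{equation}\label{5-8}
\|D\|^2=c(t)V+\Delta(0)\int_{B_r}(1-\widehat\chi)^2+O(\ve/L)=\bigl(c(r)+o(1)+O(1/L)\bigr)V,
\end{equation}
because the integral is $O(L\ve)$ and $L$ is fixed. The constant in $O(1/L)$ does not depend on $L$.

Since $\|Tf\|^2=V$, \eqref{5-7} and \eqref{5-8} give $c(r)^2\le c(r)+O(1/L)$. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
Put $y(r)=1-\int_{|\xi|>r}|\widehat{\vi_i}|^2$. This is the squared distance from $e_i$ to $T(PW_r^\perp)$. For $r\in\mathcal G$, let $w=a(r)k_r(\cdot-x_i)$. Then $w_i=v_ra_i(r)$, and $\|w\|^2\le v_r$ by Lemma 5.2. By \eqref{5-6}, $|w_i|^2\le\|w\|^2y(r)$. Thus $v_r|a_i(r)|^2\le y(r)$, and
$$y'(r)=\frac dr\,v_r|a_i(r)|^2\le\frac dr\,y(r)\quad\text{a.e.}$$
Since $y$ is absolutely continuous, $r^{-d}y(r)$ is nonincreasing.

If $\|\vi_i\|=1$, then $y(r)=\int_{B_r}|\widehat{\vi_i}|^2$. If moreover $\vi_i$ satisfies \eqref{1-5}, or is integrable with integral zero, then $y(r)=o(r^d)$ as $r\to0$. Monotonicity then forces $y\equiv0$, which is impossible.
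\end{proof}

\section{Proof of Theorem 1.6}

By a \emph{shell} we mean a set $\{s<|\xi|\le t\}$ with $0<s<t<\infty$. A \emph{partial system} consists of:

(a) a countable set $I$ and points $x_i\in\R^d$, $i\in I$;

(b) finitely many disjoint shells $A$, each with a real sequence $a^A=(a^A_i)_{i\in I}$ and a bounded, open, rotation invariant set $U_A\supset\overline A$.

\noindent We require that the maps $h\mapsto a^Ah=(a_i^Ah(x_i))_i$ be isometries from $PW(U_A)$ into $\ell^2(I)$, with mutually orthogonal ranges. We put
$$V=\bigoplus_Aa^APW(A)\subset\ell^2(I).$$
In an \emph{extension} of a partial system, we may add indices and shells and shrink the sets $U_A$. The old sequences are extended by zero.

Any shell $A$ disjoint from the existing ones can be added in a trivial way. Take a new copy of a lattice $\lambda\mathbb{Z}^d$, and let $a^A=\lambda^{d/2}$ on it and $a^A=0$ on the old indices. For small $\lambda$ the sampling theorem gives the required isometry. The next lemma adds a shell of very low frequency in a different way, which brings $V$ closer to a given coordinate vector.

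\begin{lem}
There is $\rho=\rho(d)<1$ with the following property. Given a partial system and $j\in I$, for all sufficiently small $s$ there is an extension by the shell $\{s/2<|\xi|\le s\}$ whose space $V'$ satisfies
$$\operatorname{dist}(e_j,V')\le\rho\operatorname{dist}(e_j,V).$$
\end{lem}

\begin{proof}
Fix a real even Schwartz function $\theta$ with $\widehat\theta=1$ on $B_4$ and spectrum in $B_5$. Put $\gamma=\|\theta\|_\infty^{-1/2}$ and $c_0=\frac12\min\{1,\gamma(v_1-v_{1/2})^{1/2}\}$. We may assume that $\tau=\operatorname{dist}(e_j,V)>0$. Let $w^0$ be the normalized projection of $e_j$ onto $V^\perp$.

As the sets $U_A$ shrink to $\overline A$, the projection onto $\bigoplus_Aa^APW(U_A)$ converges strongly to the projection onto $V$. All these spaces are closed under conjugation. So, after shrinking the $U_A$, there is a real unit vector $w\in\ell^2(I)$ with
\begin{equation}\label{6-1}
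w\perp a^APW(U_A)\ \text{ for all }A,\qquad\|w-w^0\|\le c_0/2 .
\end{equation}

Let $A'=\{s/2<|\xi|\le s\}$ and $U_{A'}=B_{2s}$. The function
$$p(x)=1-\gamma^2\sum_{i\in I}w_i^2\,\theta(s(x-x_i))$$
is bounded and nonnegative, with spectrum in $B_{5s}$. Add to $I$ a new copy of the lattice $\Lambda=(10s)^{-1}\mathbb{Z}^d$, and define
$$a^{A'}_i=\gamma s^{-d/2}w_i\quad(i\in I),\qquad a^{A'}_x=\bigl((10s)^{-d}p(x)\bigr)^{1/2}\quad(x\in\Lambda).$$
Let $h\in PW_{2s}$. The functions $|h|^2$ and $|h|^2p$ are integrable, with spectra in $\overline{B_{4s}}$ and $\overline{B_{9s}}$. By Poisson summation and the choice of $\theta$,
$$\sum_{x\in\Lambda}|a^{A'}_xh(x)|^2=\int|h|^2p=\|h\|^2-\gamma^2s^{-d}\sum_{i\in I}w_i^2|h(x_i)|^2 .$$
Hence $h\mapsto a^{A'}h$ is an isometry.

For small $s$, the shell $A'$ is disjoint from the old ones, and we can replace each $U_A$ by a smaller admissible set $U_A'$ with $U_A'+B_{2s}\subset U_A$. If $g\in PW(U_A')$, then $g\bar h\in PW(U_A)$. So by \eqref{6-1},
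$$\lb a^{A'}h,a^Ag\rb=\gamma s^{-d/2}\lb w,a^A(g\bar h)\rb=0 .$$
We have therefore obtained a partial system.

The vector $u=a^{A'}k_{A'}/\|k_{A'}\|$ is a unit vector in $V'\ominus V$. By dominated convergence,
$$\lb u,w\rb=\gamma s^{-d/2}\sum_{i\in I}w_i^2\,\frac{k_{A'}(x_i)}{\|k_{A'}\|}\longrightarrow\gamma(v_1-v_{1/2})^{1/2}\ge2c_0\qquad(s\to0).$$
So for small $s$ we have $|\lb u,e_j\rb|=\tau|\lb u,w^0\rb|\ge\tau c_0/2$. The lemma follows with $\rho=(1-c_0^2/4)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem 1.6]
Start with the shell $\{1<|\xi|\le2\}$, added trivially. Suppose that at some stage the shells fill $\{\alpha<|\xi|\le\beta\}$. Select an existing index $j$ and apply Lemma 6.1 with some $s<\alpha$. Then add the shells $\{s<|\xi|\le\alpha\}$ and $\{\beta<|\xi|\le2\beta\}$ trivially. Only countably many indices are created, so by a diagonal procedure we can select each of them infinitely often.

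In the limit we get a countable set $I$ and a partition of $\R^d\setminus\{0\}$ into shells $A$. The operator
$$Tf=\sum_Aa^A(f*k_A)$$
is an isometry of $L^2(\R^d)$ into $\ell^2(I)$. By Lemma 6.1, every $e_j$ has distance zero from its closed range. So $T$ is unitary, and the functions
$$\vi_i=T^*e_i=\sum_Aa_i^A\,k_A(\cdot-x_i),\qquad i\in I,$$
form an orthonormal basis. Each $\vi_i$ is real and radial with center $x_i$. It is band-limited, because after the index $i$ has been created, $a_i^A$ can be nonzero only for the low-frequency shells added by Lemma 6.1.
\end{proof}

\begin{thebibliography}{MNPW}

\bibitem[AAR]{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge Univ. Press, 1999.

\bibitem[BCHL]{BCHL} R. Balan, P. G. Casazza, C. Heil and Z. Landau, Deficits and excesses of frames, \emph{Adv. Comput. Math.} \textbf{18} (2003), 93--116.

\bibitem[BD]{BD} E. Bannai and R. M. Damerell, Tight spherical designs, I, \emph{J. Math. Soc. Japan} \textbf{31} (1979), 199--207; II, \emph{J. London Math. Soc.} \textbf{21} (1980), 13--30.

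\bibitem[D]{D} F. Dai, Characterizations of function spaces on the sphere using frames, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 567--589.

\bibitem[FGWW]{FGWW} M. Frazier, G. Garrig\'os, K. Wang and G. Weiss, A characterization of functions that generate wavelet and related expansion, \emph{J. Fourier Anal. Appl.} \textbf{3} (1997), 883--906.

\bibitem[FGS]{FGS} W. Freeden, T. Gervens and M. Schreiner, \emph{Constructive Approximation on the Sphere}, Clarendon Press, 1998.

\bibitem[F]{F} B. Fuglede, Commuting self-adjoint partial differential operators and a group theoretic problem, \emph{J. Funct. Anal.} \textbf{16} (1974), 101--121.

\bibitem[HL]{HL} D. Han and D. R. Larson, Frames, bases and group representations, \emph{Mem. Amer. Math. Soc.} \textbf{147} (2000), no. 697.

\bibitem[IKP]{IKP} A. Iosevich, N. Katz and S. Pedersen, Fourier bases and a distance problem of Erd\H{o}s, \emph{Math. Res. Lett.} \textbf{6} (1999), 251--255.

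\bibitem[MNPW]{MNPW} H. N. Mhaskar, F. J. Narcowich, J. Prestin and J. D. Ward, Polynomial frames on the sphere, \emph{Adv. Comput. Math.} \textbf{13} (2000), 387--403.

\bibitem[NPW]{NPW} F. J. Narcowich, P. Petrushev and J. D. Ward, Localized tight frames on spheres, \emph{SIAM J. Math. Anal.} \textbf{38} (2006), 574--594.

\bibitem[RR]{RR} H. Rauhut and M. R\"osler, Radial multiresolution in dimension three, \emph{Constr. Approx.} \textbf{22} (2005), 193--218.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton Univ. Press, 1971.

\end{thebibliography}

\end{document}
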